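\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\arcsinh}{arcsinh}
\def\e{\epsilon}
\def\a{\alpha}
\def\b{\beta}
\def\d{\delta}
\def\l{\lambda}
\def\s{\sigma}
\def\te{\theta}
\def\D{\Delta}
\def\pa{\partial}
\def\W{{\cal W}}
\def\la{\langle}
\def\ra{\rangle}
\begin{document}

\title{The Non-Perturbative Core of the Magnetic Black Hole\\
in Heterotic String Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\large\bf 1.} String theory should tell us what replaces the singularities of
classical black holes. The question is hardest when the string coupling grows
towards the singularity, because then no finite order of perturbation theory
can answer it. A standard example is the extremal magnetic black hole of the
heterotic string, built from $N_1$ Kaluza--Klein (KK) monopoles and $N_2$
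H-monopoles. For compactification on $K3\times T^2$, Iofa
\cite{iofa,iofa2} computed its metric to first order in the loop-counting
parameter $\e$, for equal charge parameters $P_1=P_2=P$. That expansion holds
for $r\gg\e P$. Extrapolating it to $r=0$, he suggested that $g_{00}$ stays
nonzero and the singularity is smeared.

In this paper we determine the solution down to and inside $r\sim\e P$, with all
string loops and all instantons included. We treat the three-modulus vacuum
with instanton numbers $(12,12)$. We take its type IIA dual and mirror symmetry
as input, and we use the two-derivative effective action. The main tool is a
representation of all eight periods as positive integrals. It is valid in a
domain $\D$ of real moduli $S,T,U$ that reaches from weak coupling to the
singular loci at strong coupling. At weak coupling $\D$ consists of the
rectangular tori with both radii above the self-dual value.

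Let the asymptotic moduli be any point of $\D$, let $\e=1/S_\infty$, and let
$N_1>0$, $N_2\geq0$. The BPS metric is $ds^2=-G^{-1}dt^2+G\,d{\bf x}^2$. We
obtain the following results.

(i) {\it The solution is smooth down to a radius $r_*>0$, at which an $SU(2)$
monopole becomes massless. The function $G$ and the curvature stay bounded as
$r\to r_*$. The radius satisfies}
\begin{equation}\label{main}
\frac{r_*}{r_*+P_1}=\kappa\,\e\,U_\infty ,\qquad
2<\kappa\leq 2+\frac{2}{\pi}\ln\coth\frac{\pi(k-1)}{4},\qquad
k=\min\left(\frac{T_\infty}{U_\infty},\frac{N_2}{N_1}\right),
\end{equation}
{\it where the upper bound applies if $k>1$.} The case $P_1=P_2$ always has
$k>1$. For $k\geq5$ the bounds give $2<\kappa<2.003$.

(ii) {\it Place $N_1$ of these monopoles on a shell of any radius $R\geq r_*$.
Then the BPS solution continues inside $\D$ to all $r>0$. Near $r=0$ it is the
field of an elementary string of the dual heterotic theory, with winding and
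momentum both equal to $N_1+N_2$. There $G\simeq {\rm const}/r$, and the dual
string coupling tends to zero.}

Thus the KK monopole charge is spread over a finite radius, which is of order
$\e P_1$ when $k>1$. The strongly coupled singularity is replaced by a weakly
coupled string source, and $g_{00}$ vanishes at the origin.

\bigskip
{\large\bf 2.} For a rectangular torus with radii $R_1,R_2$, in units of the
self-dual radius, we have $T=R_1R_2$ and $U=R_1/R_2$. We attach both kinds of
monopoles to the second circle. The convention of \cite{iofa} follows by
interchanging the circles. With $H_i=1+P_i/r$, the tree-level solution is
\cite{cvyo}
\begin{equation}\label{tree}
G=\frac{S_\infty}{S}=\sqrt{H_1H_2},\qquad
\frac{U}{U_\infty}=\frac{T_\infty}{T}=\sqrt{\frac{H_1}{H_2}} .
\end{equation}

The $(12,12)$ vacuum is dual to type IIA theory on the elliptic Calabi--Yau
threefold over $\mathbb{P}^1\times\mathbb{P}^1$ \cite{mv,lsty}. Its K\"ahler
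cone is generated by two K3 fibre classes $J_1,J_2$ and by $J_0=D+2J_1+2J_2$,
where $D$ is the section. The topological data are \cite{kmw}
\begin{equation}\label{ring}
J_1^2=J_2^2=J_0D=0,\quad \int DJ_1J_2=1,\quad
\int c_2J_{1,2}=24,\quad \int c_2D=-4,\quad \chi=-480 .
\end{equation}
We write the K\"ahler class as $J=UD+(T+U)J_1+SJ_2$. The exact prepotential is
$F=i(X^0)^2f$, where $(X^1,X^2,X^3)=iX^0(S,T,U)$ and
\begin{align}\label{f}
f&=\int\left(\frac{J^3}{6}+\frac{c_2J}{24}\right)
+\frac{\chi\zeta(3)}{2(2\pi)^3}+\ldots\nonumber\\
&=STU-TU^2+\frac{U^3}{3}+S+T+\frac{5U}{6}-\frac{30\zeta(3)}{\pi^3}+\ldots\;.
\end{align}
The dots stand for the world-sheet instantons of the type IIA theory. In
heterotic terms $f=S(TU+1)+h(T,U)+O(e^{-2\pi S})$, where $h$ is the one-loop
correction. The magnetic black hole has $p^U=N_1$ and $p^T=N_2$, and its other
charges vanish.

Beyond tree level the words ``purely magnetic'' require a choice of basis. A
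shift of $S$ by a multiple of $T$ or $U$, or a linear term in $f$, adds electric
fields of relative order $\e$. In the basis (\ref{f}) the monopoles of both
$SU(2)$ groups, enhanced at $T=U$ and at $TU=1$, are purely magnetic.
Interchanging the circles also preserves the set of purely magnetic charges.
Both properties can be read off from the periods below. Other bases are
considered in Sec.~8.

\bigskip
{\large\bf 3.} Let ${\cal D}=S\pa_S+T\pa_T+U\pa_U$ and $X=X^0$. For real moduli
the periods $X$ and $F_a$ are real, while $X^a$ and $F_0$ are imaginary. Put
\begin{equation}\label{names}
\begin{aligned}
u&=XU, & v&=X(T+U), & s&=XS, & m&=X({\cal D}f-2f),\\
Z&=X(f_U-f_T), & Z_1&=Xf_T, & Z_2&=Xf_S. &&
\end{aligned}
\end{equation}
The period $Z$ is the central charge of the state with $(N_1,N_2)=(1,-1)$. This
is the monopole of the $SU(2)$ at $T=U$ \cite{senkk}, or the D4-brane on $D$.
The period $m$ belongs to the monopole of the other $SU(2)$. The K\"ahler
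potential is $-\ln2\Omega$, with
\begin{equation}
\Omega=uZ+vZ_1+sZ_2+mX=2X^2({\cal D}f-f).
\end{equation}

Introduce the domain and the measure
\begin{equation}
\D=\{B>0,\ C>0,\ |A|+B+C<1\},\qquad
d\mu=\frac{K_{1/3}(\tau)\,d\tau}{\sqrt{2\pi^3\tau}} .
\end{equation}
Let $I=I_0$ and $K=K_0/\pi$, where $I_\nu,K_\nu$ are the modified Bessel
functions. For $g_1,g_2\in\{I,K\}$ define the moments
\begin{equation}
[g_1g_2]_\pm=\int_0^\infty d\mu\; e^{\pm A\tau}g_1(B\tau)\,g_2(C\tau).
\end{equation}
They converge and are analytic in $\D$. We claim that the exact periods are
\begin{equation}\label{per}
\begin{aligned}
X&=[II]_-, & v&=[KI]_-, & s&=[IK]_-, & Z&=[KK]_--2Z_1-2Z_2,\\
u&=[II]_+, & Z_2&=[KI]_+, & Z_1&=[IK]_+, & m&=[KK]_+-2v-2s .
\end{aligned}
\end{equation}

To derive (\ref{per}) we use mirror symmetry in the following form
\cite{hkty,kmw}. Consider the series
\begin{equation}
\varpi(\rho_0,\rho_1,\rho_2)=\sum
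\frac{\Gamma(1+6l)\;z_0^{\,l}z_1^{\,i}z_2^{\,j}}
{\Gamma(1+2l)\Gamma(1+3l)\Gamma(1+l-2i-2j)\Gamma(1+i)^2\Gamma(1+j)^2},
\end{equation}
summed over $(l,i,j)\in(\rho_0,\rho_1,\rho_2)+\mathbb{Z}_{\geq0}^3$. Substitute
$\rho_a=-J_a/2\pi$ and expand in the ring (\ref{ring}). Then
\begin{equation}\label{mirror}
\begin{gathered}
\varpi=X(1+J+\ldots),\qquad \int(D,J_1,J_2)\,\varpi=(Z,Z_1,Z_2),\\
\int\varpi=m+\frac{X}{12}\int c_2J .
\end{gathered}
\end{equation}
Set $432z_0=x=(1-A)/2$, $z_1=(B/4x)^2$ and $z_2=(C/4x)^2$. The multiplication
formula for the gamma function gives
\begin{equation}\label{Phi}
\begin{aligned}
\varpi&=\sum_{i,j}\frac{(B/4)^{2i}(C/4)^{2j}}{\Gamma(1+i)^2\Gamma(1+j)^2}\,
\Phi(\rho_0,2i+2j;x),\\
\Phi(\rho,\s;x)&=\sum_{l\in\rho+\mathbb{Z}_{\geq0}}
\frac{\Gamma(l+\frac16)\Gamma(l+\frac56)\,x^{l-\s}}
{2\pi\,\Gamma(1+l)\Gamma(1+l-\s)} .
\end{aligned}
\end{equation}
We need three identities:
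\begin{gather}
\Phi(\s,\s;x)=\int d\mu\;(2\tau)^\s e^{-A\tau},\label{id1}\\
\Phi(0,\s;x)-\Phi(\s,\s;x)=2\sin\pi\s\;\Phi(\s,\s;1-x),\label{id2}\\
\sum_{i\in\rho+\mathbb{Z}_{\geq0}}\frac{(y/2)^{2i}}{\Gamma(1+i)^2}
=I(y)-2\pi\rho K(y)+O(\rho^2).\label{id3}
\end{gather}
The first follows by expanding in $x$ and using
$$\int_0^\infty e^{-\tau}K_\nu(\tau)\tau^{a-1}d\tau=
\frac{\sqrt\pi\,\Gamma(a+\nu)\Gamma(a-\nu)}{2^{a}\,\Gamma(a+\frac12)}.$$
The second is the Gauss connection formula for
${}_2F_1(\s+\frac16,\s+\frac56;1+\s;1-x)$. The third is the series for $K_0$.

Let $\s_0=2\rho_1+2\rho_2$ and $g_\pm=[(I+J_1K)(I+J_2K)]_\pm$. For
$\s\in\s_0+2\mathbb{Z}_{\geq0}$ the terms of $\Phi(\s_0,\s;x)$ with $l-\s$ a
negative integer vanish, so $\Phi(\s_0,\s;x)=\Phi(\s,\s;x)$. The three
identities then give
$$\varpi|_{\rho_0=\s_0}=g_-,\qquad \varpi|_{\rho_0=0}=g_-+2\sin(\pi\s_0)\,g_+ .$$
The relation $J_0D=0$ reads $\rho_0(\rho_0-\s_0)=0$, so we may replace $\varpi$
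by its linear interpolation between these two values. Since
$\pi\s_0=-J_1-J_2$, the result is
\begin{equation}
\varpi=g_-+D\,\frac{\sin\pi\s_0}{\pi\s_0}\,g_+
=g_-+D\left(1-\tfrac13J_1J_2\right)g_+ .
\end{equation}
Now use (\ref{mirror}), with $D^2=-2D(J_1+J_2)$ and
$X\int c_2J=24v+24s-4u$. This gives (\ref{per}) near the large-volume point,
and hence in all of $\D$ by analyticity.

The discriminant of the mirror family consists of the discriminant of the base,
$1\pm2\sqrt{z_1}\pm2\sqrt{z_2}=0$, and its image under $x\to1-x$ \cite{kmw}. In
our variables this is $1\pm A\pm B\pm C=0$, so the mirror threefold is smooth
throughout $\D$. The reflection $A\to-A$ interchanges the two circles. The
exchange $B\leftrightarrow C$ is heterotic--heterotic duality \cite{dmw,lsty}.
The limit $C\to0$ is weak coupling, and $B\to0$ is weak coupling of the dual
string.

Next we show that the differences in (\ref{per}) are also positive integrals.
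By (\ref{id1}) with $\s=0$, the Legendre function
\begin{equation}
p(y)={}_2F_1\left(\tfrac16,\tfrac56;1;1-\tfrac y2\right)
=\int d\mu\;e^{(1-y)\tau},\qquad y>0,
\end{equation}
is positive and decreasing, with $p(2)=1$. Let $\hat p$ equal $p$ for $y<2$ and
zero for $y\geq2$. We denote by $\la\cdot\ra$ the average over the angles that
appear under a cosine. Put
$$n=1-A-B-C,\qquad \d=n+2B+2C .$$
In $\D$ we have $n>0$ and $\d<2$. The representations are
\begin{align}
u&=\big\la p\big(n+B(1+\cos\a)+C(1+\cos\b)\big)\big\ra,\label{u}\\
X&=\big\la p\big(2-n-B(1-\cos\a)-C(1-\cos\b)\big)\big\ra,\label{X}\\
m&=\int_{\mathbb{R}^2}\frac{d\a\,d\b}{4\pi^2}\;
\hat p\big(n+B(1+\cosh\a)+C(1+\cosh\b)\big),\label{m}\\
w_2\equiv s-2u&=\int_{\mathbb{R}}\frac{d\b}{2\pi}\;
\big\la\hat p\big(2-n-B(1-\cos\a)+C(\cosh\b-1)\big)\big\ra .\label{w}
\end{align}
The period $w_1\equiv v-2u=X(T-U)$ is obtained from $w_2$ by
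$B\leftrightarrow C$, and $Z$ is obtained from $m$ by $A\to-A$.

For the proof, insert $I(y)=\la e^{-y\cos\a}\ra$ and
$K(y)=\int_{\mathbb R} e^{-y\cosh\a}d\a/2\pi$ into the moments. This gives
(\ref{u}) and (\ref{X}). More generally it gives
$[g_1g_2]_-=\int p(1+A+\xi)\,\nu_{g_1g_2}(\xi)\,d\xi$, where the density
$\nu_{g_1g_2}$ has Laplace transform $g_1(B\tau)g_2(C\tau)$. For $\xi>B+C$ we
fold the inversion contour onto the negative axis and use
$K(e^{\pm i\pi}y)=K(y)\mp iI(y)$. We find
\begin{align*}
\nu_{IK}(\xi)&=\frac1\pi\int_0^\infty e^{-\xi\tau}I(B\tau)I(C\tau)\,d\tau,\\
\nu_{KK}(\xi)&=\frac1\pi\int_0^\infty e^{-\xi\tau}
\big(K(B\tau)I(C\tau)+I(B\tau)K(C\tau)\big)\,d\tau .
\end{align*}
These formulas apply wherever the argument of $p$ exceeds 2, because
$1-A>B+C$. The standard Laplace transform of the Legendre function is
$\int_2^\infty p(y)e^{(1-y)\tau}dy=2\pi\,d\mu/d\tau$. Therefore the region
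where the argument exceeds 2 contributes $2[II]_+$ to $[IK]_-$, and
$2[KI]_++2[IK]_+$ to $[KK]_-$. Subtracting these contributions gives (\ref{w})
and the formula for $Z$. Reflecting $A$ gives (\ref{m}).

All eight periods are therefore positive in $\D$, as are $w_1$ and $w_2$. The
monopole mass $Z$ vanishes on the face
\begin{equation}
\W=\{n=0,\ B>0,\ C>0,\ B+C<1\},
\end{equation}
and $m$ vanishes on the face $\d=2$. As $C\to0$ these faces become $T=U$ and
$TU=1$.

The large-$\tau$ behaviour of the integrands shows that every moment except $u$
is analytic across $\W$. The integrand of $u$ behaves as $e^{-n\tau}/\tau^2$.
Hence $u$ and its derivatives with respect to $B$ and $C$ at fixed $n$ are
continuous up to $\W$, while
\begin{equation}\label{dn}
\pa_nu\to-\infty\quad{\rm as}\quad n\to0 .
\end{equation}

\bigskip
{\large\bf 4.} Static BPS solutions are given by the stabilization equations
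\cite{bls,denef}. These state that the imaginary part of the rescaled period
vector $(Y^I,F_I)=\l(X^I,F_I(X))$ is harmonic, and that
$G=i(\bar Y^IF_I-Y^I\bar F_I)$. In Planck units, for real $\l$ and our charges,
they read
\begin{equation}\label{bps}
2\l\,(u,v,s,m)=2\l_\infty(u,v,s,m)_\infty+\frac{(N_1,\ N_1+N_2,\ 0,\ 0)}{r},
\qquad G=2\l^2\Omega,
\end{equation}
with $\l_\infty=(2\Omega_\infty)^{-1/2}$. The identity $F_IdY^I=Y^IdF_I$ gives
\begin{equation}\label{dG}
\frac{dG}{d(1/r)}=2\l\,\big[N_1Z+(N_1+N_2)Z_1\big].
\end{equation}
The value of the right-hand side at infinity is twice the exact ADM mass.
Define $P_1=N_1/(2\l XU)_\infty$ and $P_2=N_2/(2\l XT)_\infty$. Then
(\ref{bps}) is equivalent to
\begin{equation}\label{ratios}
\frac TU=\frac{T_\infty}{U_\infty}\frac{H_2}{H_1},\qquad
\frac SU=\frac{S_\infty}{U_\infty}\frac1{H_1},\qquad
\frac ms={\rm const},\qquad
G=H_1^2\,\frac{U_\infty^2}{U^2}\,\frac{{\cal D}f-f}{({\cal D}f-f)_\infty}.
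\end{equation}

As a check, drop the terms $O(e^{-2\pi S})$ and take $H_1=H_2=H=1+P/r$. The
third equation becomes $TU+({\cal D}h-2h)/S={\rm const}$. With the
Green--Schwarz function $V=({\cal D}h-h)/TU$, the first order in $\e$ is
\begin{equation}
G=H\left(1-\e A_1\frac Pr\right),\qquad
\ln\frac{S_\infty}{S}=\ln H+\e\left(A_1+\frac V2\right)\frac Pr,\qquad
A_1=-\frac{h}{2TU}.
\end{equation}
This belongs to the two-parameter family found in \cite{iofa}. The second
parameter of that family amounts to a redefinition of $P$. The value of $A_1$
depends on the basis, through $h$.

To solve (\ref{bps}) we need the map $(\l,A,B,C)\mapsto\l(u,v,s,m)$ to be a
local diffeomorphism for $\l>0$ and $(A,B,C)\in\D$. Suppose that a variation
$(\dot\l,\dot A,\dot B,\dot C)$ leaves these four quantities fixed. The
variation of the rescaled holomorphic three-form is then a real class in
$H^{3,0}\oplus H^{2,1}$, so it is zero. Hence the variation of $\l$ times each
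of the eight moments vanishes:
$$\int d\mu\;e^{\pm A\tau}g_1g_2\left(\dot\l\pm\l\tau\dot A
+\l\tau\dot B\,\frac{g_1'}{g_1}+\l\tau\dot C\,\frac{g_2'}{g_2}\right)=0 .$$
Since $I'>0$ and $K'<0$, we can choose the moment so that no two terms in the
bracket have opposite signs. Thus the variation is zero, as required. By the
Hodge--Riemann relations it also follows that the kinetic metric of the moduli
is positive definite in $\D$.

\bigskip
{\large\bf 5.} The global behaviour of the solution follows from four
estimates. We use the coordinates $n,B,C$, and write $\te_B=B\pa_B$ and
$\te_C=C\pa_C$ at fixed $n$.

We first bound $p$. The Legendre equation $(y(2-y)p')'=\frac5{36}p$ gives
$$-yp'(y)=\frac{5}{36}\,\frac1{2-y}\int_y^2p .$$
The right-hand side decreases with $y$. As $y\to0$ we have
$2\pi p=\ln(864/y)+o(1)$ and $-yp'\to1/2\pi$. Therefore, for $0<y\leq2$,
\begin{equation}\label{pb}
-yp'(y)\leq\frac1{2\pi},\qquad
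\frac1{2\pi}\ln\frac{864}y\leq p(y)\leq1+\frac1{2\pi}\ln\frac2y .
\end{equation}

\medskip
(a) {\it Throughout $\D\cup\W$,}
\begin{equation}\label{mono}
\te_B\frac mu<0,\qquad\te_C\frac mu<0,\qquad
\te_B\frac su>0,\qquad\te_C\frac su<0 .
\end{equation}

Let $y$ be the argument of $p$ in (\ref{u}), and let $y_C=C(1+\cos\b)$. Then
$y_C\leq y<2$ and $y_C\leq2C$. By (\ref{pb}), and because $y\ln(864/y)$
increases on $(0,2]$,
$$\frac{-y_Cp'(y)}{p(y)}\leq\frac{y_C}{y\ln(864/y)}\leq\frac1{\ln(864/y_C)} .$$
Averaging gives
\begin{equation}\label{eu}
0<-\te_C\ln u\leq\frac1{\ln(432/C)} .
\end{equation}

At fixed $\a$, the integrands of (\ref{m}) and (\ref{w}) depend on $C$ only
through $C(\cosh\b\pm1)$, and are non-increasing functions of this quantity.
They are therefore positive superpositions of step functions. One step
contributes $2\b_0$ to the integral over $\b$, where $C(\cosh\b_0\pm1)$ is
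fixed. Differentiating, we find $-\te_C\b_0=\coth(\b_0/2)\geq1$ for $m$, and
$-\te_C\b_0=\tanh(\b_0/2)\geq\b_0/(2+\b_0)$ for $w_2$.

The support of $\hat p$ and the condition $\d<2$ give $\cosh\b_0\leq2/C-1$ in
both cases, so $\b_0<\ln(4/C)$. Hence
\begin{equation}\label{em}
-\te_C\ln m\geq\frac1{\ln(4/C)},\qquad
-\te_C\ln w_2\geq\frac1{2+\ln(4/C)} .
\end{equation}
Since $\ln108>2$, both lower bounds exceed the upper bound in (\ref{eu}). As
$s/u=2+w_2/u$, this proves the second and fourth inequalities in (\ref{mono}).
The first follows from the second by $B\leftrightarrow C$. The third holds
because $w_2$ increases with $B$ and $u$ decreases.

\medskip
(b) {\it On $\W$,}
\begin{equation}\label{jac}
{\cal J}_0\equiv\te_B\ln\frac vm\;\te_C\ln\frac sm
-\te_C\ln\frac vm\;\te_B\ln\frac sm<0 .
\end{equation}

The period $s$ is given by the integral (\ref{w}) with $p$ in place of
$\hat p$. Hence $\te_Bs>0$. The decomposition into steps, with
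$0<\tanh(\b_0/2)<1$, gives $0<-\te_Cs<b/\pi$, where
$$b=\la p(2-B(1-\cos\a))\ra\leq\la p(1+\cos\a)\ra\leq1+\frac{\ln4}{2\pi}<2 .$$
Here we used (\ref{pb}) and $\la\ln(1\pm\cos\a)\ra=-\ln2$.

We also need a lower bound on $s$. First,
$2u\geq2p(\d)\geq\frac1\pi\ln\frac{432}{B+C}$. Second, $\hat p\geq1$ on its
support and $\arccosh(1+y)\geq\ln(1+2y)$, so
$$w_2\geq\frac1\pi\Big\la\arccosh\Big(1+\frac BC(1-\cos\a)\Big)\Big\ra
\geq\frac1\pi\ln\max\Big(1,\frac BC\Big).$$
Adding the two bounds gives $s\geq\frac1\pi\ln(216/C)$. Together with
(\ref{em}), this yields $0<-\te_C\ln s<-2\te_C\ln m$. Therefore
$$|\te_C\ln(s/m)|<|\te_C\ln m|,\qquad \te_B\ln(s/m)>|\te_B\ln m| .$$
The same inequalities hold with $s\to v$ and $B\leftrightarrow C$. The second
product in (\ref{jac}) is thus positive and larger than the modulus of the
first.

\medskip
(c) {\it On a subset of $\D$ where $v/u$, $s/u$ and $m/u$ are bounded above,
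$u$ is bounded above, and $\d$, $B$ and $C$ are bounded away from zero. If
$m/u$ is also bounded away from zero, the subset has compact closure in
$\D\cup\W$.}

The average of $\ln y$ in (\ref{u}) is at least
$\ln\max(n,B/2,C/2)\geq\ln(\d/9)$. The argument of $\hat p$ in (\ref{m}) is at
most $\d\max(\cosh\a,\cosh\b)$. Hence
$$1\leq u\leq1+\frac1{2\pi}\ln\frac{18}\d,\qquad
m\geq\frac1{\pi^2}\Big(\arccosh\frac2\d\Big)^2 .$$
A bound on $m/u$ therefore keeps $\d$ away from zero. It follows that $u$, $v$
and $s$ are bounded.

In the integral for $s$, keep only the range $C\cosh\b\leq1$, where the
argument of $p$ is less than 3. This gives $\pi s\geq p(3)\arccosh(1/C)$. So
$C$ is bounded away from zero, and by symmetry so is $B$.

Finally, let $\eta=2-\d$. The argument in (\ref{m}) equals
$\d+B(\cosh\a-1)+C(\cosh\b-1)$. Comparing the support with two rectangles, we
get
\begin{equation}\label{mb}
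\begin{aligned}
\pi^2m&\geq\arccosh\Big(1+\frac\eta{2B}\Big)\arccosh\Big(1+\frac\eta{2C}\Big),\\
\pi^2m&\leq p(\d)\,\arccosh\Big(1+\frac\eta B\Big)\arccosh\Big(1+\frac\eta C\Big).
\end{aligned}
\end{equation}
A positive lower bound on $m/u$ then keeps $\eta$ away from zero.

\medskip
(d) {\it On $\W$ we have $U>1$ and}
\begin{equation}\label{sinh}
\sinh\frac{\pi(T-U)}2\;\sinh\frac{\pi(S-2U)}2\leq1 .
\end{equation}

On $\W$ we have $A>0$, so $u>X$ and $U>1$. The integrand of (\ref{w}) is at
most $b$, and $b\leq X$ by (\ref{X}). It vanishes unless $C(\cosh\b-1)<2B$.
Thus $S-2U=w_2/X\leq\frac2\pi\arcsinh\sqrt{B/C}$. By symmetry
$T-U\leq\frac2\pi\arcsinh\sqrt{C/B}$, and (\ref{sinh}) follows.

\bigskip
{\large\bf 6.} We now prove (i). Equation (\ref{bps}) prescribes a straight
line in the variables $\l(u,v,s,m)$. By Sec.~4 it lifts uniquely to a smooth
curve in $\D$ on a maximal interval $r>r_*$. Since $w_2>0$, we have $S/U>2$
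along the curve. The second equation in (\ref{ratios}) then forces $r_*>0$.

On this interval $v/u=1+T/U$ is bounded. The ratios $s/u$ and
$m/u=(m/s)(s/u)$ lie between positive constants. By (c), all limit points of
the curve as $r\to r_*$ lie in $\D\cup\W$. None of them lies in $\D$, since
otherwise the lift could be continued.

The limit point on $\W$ is unique. Indeed, join two distinct points of $\W$ by
a segment. By (a), $s/u$ is strictly monotonic along it if $B$ and $C$ change
in opposite directions, and $m/u$ is strictly monotonic otherwise. So these two
ratios determine the point. Hence the moduli converge to a point of $\W$, where
$Z=0$. The quantities $\l={\rm const}/s$ and $G=2\l^2\Omega$ have finite
positive limits.

To bound the curvature, consider the Jacobian
\begin{equation}\label{J}
{\cal J}=\frac{\pa\big(\ln(u/m),\ \ln(v/m),\ \ln(s/m)\big)}
{\pa\big(n,\ \ln B,\ \ln C\big)}={\cal J}_0\,\pa_n\ln u+O(1),
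\end{equation}
where the second form holds near any point of $\W$. By (\ref{dn}) and (b),
${\cal J}\to+\infty$ there. All cofactors are $O(|\pa_nu|)$, so the inverse
matrix stays bounded. Hence $n$, $B$ and $C$ have bounded derivatives with
respect to $r$ up to $r_*$. The right-hand side of (\ref{dG}) involves only
$s$, $Z$ and $Z_1$, which are analytic across $\W$. So $G'$ and $G''$ are
bounded near $r_*$, and so is the Riemann tensor.

Let $\kappa$ be the value of $S/U$ at $r_*$. It exceeds 2 because $w_2>0$ on
$\W$, and (\ref{ratios}) gives the equality in (\ref{main}). The ratio $T/U$
varies between $T_\infty/U_\infty$ and
$T_\infty P_2/(U_\infty P_1)=N_2/N_1$, so $T/U\geq k$. Since $U>1$ at $r_*$, we
have $T-U\geq k-1$ and $S-2U\geq\kappa-2$ there. For $k>1$, inequality
(\ref{sinh}) and the identity $\arcsinh(1/\sinh y)=\ln\coth(y/2)$ give the
upper bound in (\ref{main}). This completes the proof of (i).

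The sphere $r=r_*$ is macroscopic. Its area is
$2\pi N_1^2(1+r_*/P_1)^2\,\Omega/u^2$. Let $k>1$, and take $\e\to0$ with
$T_\infty$, $U_\infty$ and $N_2/N_1$ fixed and $T_\infty U_\infty>1$. Then
$m/s\to T_\infty U_\infty-1$, and $v/u$ and $s/u$ stay bounded at $r_*$. By (c)
the end point stays in a compact subset of $\W$. The area in Planck units
therefore remains between two positive multiples of $N_1^2$, however weak the
asymptotic coupling is.

The lower bound on the radius does not require spherical symmetry. Consider any
static solution of this type, with an arbitrary distribution of the two
magnetic charges and with moduli in $\D\cup\W$. Then $\l s$ is still constant,
and $H_1-1$ is the Newtonian potential of the KK charge. The inequality $s>2u$
gives $H_1<S_\infty/2U_\infty$ everywhere. If a non-negative KK charge density
is supported in a ball of coordinate radius $R$, then $H_1\geq1+P_1/R$ at the
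centre. Hence
\begin{equation}
R>\frac{2P_1U_\infty}{S_\infty-2U_\infty}.
\end{equation}

\bigskip
{\large\bf 7.} We turn to (ii). The total charge decomposes as
$$(N_1,N_2)=N_1\,(1,-1)+(N_1+N_2)\,(0,1).$$
The two constituents are mutually local, and their central charges $Z$ and
$Z_1$ have the same phase in $\D$. Following \cite{jpp,denef}, we place the
$N_1$ monopoles on a shell of radius $R\geq r_*$. This replaces $N_1/r$ by
$N_1/\max(r,R)$ in the first component of (\ref{bps}) and leaves the other
components unchanged.

The fields are continuous across the shell. The jump in (\ref{dG}) is
$2\l N_1Z\geq0$ and accounts for the BPS mass of the shell. For $R=r_*$ the
shell is massless and the metric is $C^1$.

For $r<R$ the quantities $\l u$, $\l s$ and $\l m$ are constant, while $\l v$
grows linearly in $1/r$. We must show that this flow never leaves $\D$. The
Jacobian (\ref{J}) does not vanish in the connected domain $\D$, and it is
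positive near $\W$. So ${\cal J}>0$ throughout $\D$. By Cramer's rule, at fixed
$u/m$ and $s/m$,
\begin{equation}\label{inward}
\frac{dn}{d\ln(v/m)}=-\frac{{\cal J}_1}{\cal J},\qquad
{\cal J}_1=\te_B\ln\frac um\;\te_C\ln\frac su-\te_C\ln\frac um\;\te_B\ln\frac su .
\end{equation}
By (a), ${\cal J}_1<0$ on $\D\cup\W$. Hence $n$ increases as $r$ decreases,
and the interior flow moves away from $\W$.

If $R=r_*$, the flow starts on $\W$. Since ${\cal J}_1\neq0$, the implicit
function theorem gives a unique continuous curve $(B(n),C(n))$, for small
$n\geq0$, with the prescribed values of $u/m$ and $s/m$. By (\ref{inward}),
$v/m$ increases along it. This curve is the initial part of the flow.

On any interval $r_1\leq r\leq R$ with $r_1>0$, the hypotheses of (c) hold. The
flow can therefore leave $\D$ only through $\W$, which is impossible because
$n$ increases. Thus the solution exists and is smooth for all $0<r<R$.

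It remains to find the limit $r\to0$. The proof of (c) shows that $u$ and $m$
stay bounded and that $C$ stays away from zero, since these steps did not use
the bound on $v/u$. Now $v\to\infty$, while $v$ is bounded on the part of $\D$
where $B$ is bounded away from zero. Hence $B\to0$. The first inequality in
(\ref{mb}) then gives $\eta\to0$. The increasing function $n$ has a positive
limit, so
$$(A,B,C)\to(C_0-1,\ 0,\ C_0),\qquad 0<C_0<1 .$$

The integrals for $u$, $s$, $Z_1$ and $X$ are continuous at this point. For the
first three the integrand decays exponentially, and for $X$ it is uniformly
$O(\tau^{-3/2})$. So $\l$, $S$ and $U$ have finite positive limits. From
(\ref{bps}) and (\ref{dG}) we obtain
\begin{equation}\label{core}
G\simeq\frac{2\l Z_1(N_1+N_2)}r,\qquad
T\simeq\frac{N_1+N_2}{2\l X\,r},
\end{equation}
with $\l$, $Z_1$ and $X$ taken at the limit point.

The dual heterotic string, obtained by $B\leftrightarrow C$, has moduli
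$S'=T+U$, $T'=S-U$ and $U'=U$. At $B=0$ the instanton terms in $f_T$ vanish, so
(\ref{f}) gives $Z_1=X(T'U'+1)$. This is the central charge of an elementary
dual string with one unit of winding and one unit of momentum on a circle of
radius $\sqrt{T'U'}$.

The difference $Z_1-2X$ is the integral (\ref{w}) with $A\to-A$. Its integrand
is supported on $C(\cosh\b-1)<\eta+2B$, so it tends to zero. Hence $T'U'\to1$.
Together with (\ref{core}), this says that $G$ and $S'$ grow as $1/r$ while the
circle approaches the self-dual radius. This is the core of the electric
two-charge solution \cite{sen} with winding and momentum both equal to
$N_1+N_2$. The proof of (ii) is complete.

\bigskip
{\large\bf 8.} The existence of a finite radius at which a monopole becomes
massless is not special to our basis. In another basis the zeros in (\ref{bps})
are replaced by charges $q_s$ and $q_m$. If $q_s<2N_1$, the condition $w_2>0$
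again stops the lift at some $r>0$. The first part of (c) then shows that every
limit point has $Z=0$ or $m=0$. This covers the basis of \cite{hm}, in which
the dilaton is $S-U$ and $q_s=N_1$. The upper bound in (\ref{main}) and the
statement (ii) have been derived only for $q_s=q_m=0$.

Loop corrections to this black hole were studied to first order in $\e$ in
\cite{iofa,iofa2}. Axion-free BPS black holes with corrected prepotentials were
considered in \cite{bcdklm,gaida,bgl}. The general equations (\ref{bps}) are
those of \cite{bls}. What we have added is their global solution for the exact
prepotential, in a region where neither the loop expansion nor the large-volume
expansion applies.

The idea of stopping a solution on a shell of massless states is the
enhan\c{c}on of \cite{jpp}. Its version for conifold points is the ``empty
hole'' of \cite{denef}. There the whole charge is the vanishing cycle and the
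interior is flat. Natsuume \cite{nats} studied the heterotic system with
$N_2=-N_1$ at tree level. More generally, for $N_2<N_1$ the classical solution
(\ref{tree}) already reaches $T=U$. For $N_2>N_1$, which includes the case
treated in \cite{iofa}, it never does, and the radius (\ref{main}) is a quantum
effect.

In five dimensions, where the prepotential is cubic, BPS solutions are known to
reach the boundary of the K\"ahler cone before they develop a naked singularity
\cite{mohaupt}. At large volume, the splitting of the charge in Sec.~7 is the
Zariski decomposition of the divisor $N_1D+(N_1+N_2)J_1$. Such decompositions
have recently been related to attractor flows of six-dimensional strings
\cite{kimxu}. Periods of K3-fibred threefolds were written as integrals of K3
periods in \cite{suzuki,billo}, and Bessel moments give the periods of the
Hulek--Verrill manifolds \cite{cokm}. We have not found the formulas
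(\ref{per}) or the estimates of Sec.~5 in the literature.

Our analysis has three limitations. First, it concerns one vacuum and vanishing
axions. Second, we have adopted the shell prescription of \cite{jpp,denef} and
shown that it gives a global solution; we have not studied the formal
continuation beyond $\W$, where $Z<0$ and the constituent monopoles are no
longer BPS with respect to the background. Third, higher-derivative terms are
omitted. Rescaling $N_1$ and $N_2$ by a common factor rescales all lengths, so
for large charges the curvature near $r_*$ is small. The omitted terms can still
matter in a thin layer around $r_*$, where the monopole is light. They also
matter close to $r=0$, where the solution has the usual singularity of an
elementary string \cite{sen}. We do not claim to have resolved that
singularity.

\end{document}
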